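\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Ad}{\mathbb{A}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\cusp}{\mathrm{cusp}}

\begin{document}
\title[Chow rings of moduli of K3 surfaces]{Chow rings of moduli of K3 surfaces and Fricke modular curves}
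\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rational Chow ring of the moduli space of quasi-polarized complex K3 surfaces of genus $g$ has uncountable dimension, and so is not tautological, for $g=23$, for every $g\geq 52$, and for all but fourteen of the genera in between. The obstruction is odd cohomology. Weight two cusp forms for the Fricke group of level $g-1$ give classes of Hodge type $(10,9)$ on the moduli space.
\end{abstract}
\maketitle

\section*{Introduction}

A basic question about the rational Chow ring of a moduli space is whether it is generated by tautological classes. For the moduli space of curves $M_g$, the answer is positive when $g\leq 9$ (see \cite{CL} and the references there) and negative when $g=12$ (\cite{vZ}).

In this paper we study the question for the moduli space $F_g$ of primitively quasi-polarized K3 surfaces of degree $2g-2$, a variety of dimension $19$. Its tautological ring was introduced in \cite{MOP}, and it is spanned by Noether--Lefschetz cycles by \cite{PY}. All divisor classes are tautological (\cite{BLMM}), and the whole Chow ring is tautological for $g=2$ (\cite{COP}).

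Our starting point is the work of Di Lorenzo \cite{DL} on Chow rings of moduli of smooth complete intersections. He shows that, in genus $4$ and $5$, every cycle of codimension at least two on the moduli space of polarized K3 surfaces comes from three Noether--Lefschetz divisors. This suggests computing $\CH^*(F_g)$ by cutting $F_g$ into strata with explicit projective models, as has been done for $M_g$. We show that no such computation is possible in genus $23$, nor in most higher genera.

\subsection*{Main result}
Set
\[ \mathscr{E}=\{24,25,26,27,28,30,32,33,36,37,40,42,48,51\}. \]

\begin{thmA}
Let $g\geq 23$ and $g\notin\mathscr{E}$. Then the $\QQ$-vector space $\bigoplus_{k\geq 10}\CH^k(F_g)$ has uncountable dimension. In particular, the Chow ring of $F_g$ is not tautological, and the cycle class map is not injective.
\end{thmA}

The classical obstruction to finite dimensionality is a holomorphic form, which produces many $0$-cycles by the theorem of Mumford and Roitman. Gritsenko, Hulek and Sankaran \cite{GHS} constructed canonical and pluricanonical forms on $F_g$ in large genus, beginning with $g=41$. Their results do not cover the genera
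\[ g=23,\ 29,\ 31,\ 34,\ 35,\ 38,\ 39,\ 45,\ 46, \]
all of which appear in Theorem A. We know of no earlier result giving a non-tautological class on $F_g$ with $g\leq 40$.

\subsection*{Odd cohomology and Fricke curves}
The obstruction that we use is of a different kind. Let $X_0^+(d)$ be the quotient of the modular curve $X_0(d)$ by the Fricke involution $z\mapsto -1/(dz)$.

\begin{thmB}
For every $g\geq 2$, the cuspidal cohomology of $F_g$ satisfies
\[ \dim H^{10,9}_{\cusp}(F_g)\ \geq\ \operatorname{genus}\bigl(X_0^+(g-1)\bigr). \]
\end{thmB}

The curve on the right compactifies the moduli space of the mirror K3 surfaces (\cite{Dol}). Its genus is positive for the first time when $g=23$, and for all $g\geq 73$.

The proof starts from the observation that, at every prime, the lattice of $F_g$ is, up to sign, the sum of nine hyperbolic planes and the ternary lattice of $X_0^+(g-1)$. We attach the discriminant modular form $\Delta$ to the hyperbolic planes and a form of weight two to the ternary lattice. The resulting Arthur parameter has the infinitesimal character of the trivial representation. A sign computation then shows that the automorphic representation it defines is a discrete series of type $(10,9)$ at the real place.

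Parameters of this shape go back to the liftings of Ikeda and Miyawaki (\cite{Ike}), and they are used systematically for definite lattices in \cite{ChL}. The closest analogue of Theorem B is the endoscopic cohomology of Siegel threefolds (\cite{Wei}). Arthur's classification was applied to the divisors of $F_g$ in \cite{BLMM}. The passage from cohomology to Chow groups is the method of Bloch and Srinivas \cite{BS}, as extended in \cite{Jan,Lat,Tot}.

\subsection*{What remains open}
Theorem A falls short of a complete answer: it says nothing about $g\leq 22$ or $g\in\mathscr{E}$. In particular, we do not prove that $23$ is the first genus with a non-tautological class. The proof also does not exhibit an explicit cycle.

Theorem B uses Arthur's endoscopic classification \cite{Art} and its extension to certain inner forms by Ta\"ibi \cite{Tai}. It therefore depends, as they do, on the stabilization of the twisted trace formula, including the weighted fundamental lemma.

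\subsection*{Outline of the paper}
In Section \ref{sec:moduli} we write $F_g$ and the Fricke curve as adelic quotients of the same form (Lemmas \ref{lm:periods} and \ref{lm:connected}).

In Section \ref{sec:lift} we construct the lifting of weight two forms (Proposition \ref{prop:lift}) and prove Theorem B.

In Section \ref{sec:chow} we deduce Theorem A and its consequence for stratifications of $F_g$ (Corollary \ref{cor:strata}).

\subsection*{Notation and conventions}
Varieties are defined over $\CC$ unless another field is indicated, and Chow groups have rational coefficients. We always set $d=g-1$.

We write $U$ for the even unimodular hyperbolic plane and $E_8$ for the positive definite root lattice. For a lattice $M$, we set $A_M=M^\vee/M$ and $\widehat{M}=M\otimes\widehat{\ZZ}$. The rings of adeles and finite adeles of $\QQ$ are $\Ad$ and $\Ad_f$. For an algebraic group $G$ over $\QQ$, the identity component of $G(\RR)$ is $G(\RR)^+$, and $G(\QQ)^+=G(\QQ)\cap G(\RR)^+$.

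\section{Moduli of K3 surfaces and Fricke curves}\label{sec:moduli}

In this Section we express the cuspidal cohomology of $F_g$, and the genus of $X_0^+(d)$, in terms of automorphic representations.

\subsection{Two lattices}
Consider the even lattices
\[ N=U\oplus\langle 2d\rangle,\qquad L=U\oplus E_8^{\oplus 2}\oplus N, \]
of signatures $(2,1)$ and $(19,2)$. They have the same discriminant group.

\begin{definition}\label{def:level}
For $M=L$ or $M=N$, we set $G_M=\SO(M\otimes\QQ)$ and
\[ K_M=\{k\in\SO(\widehat{M}) : k \text{ acts on } A_M \text{ as } +1 \text{ or as } -1\}. \]
Let $K_{M,\infty}$ be a maximal compact subgroup of $G_M(\RR)^+$. We set
\[ \Gamma_M=G_M(\QQ)^+\cap K_M,\qquad S_M=\Gamma_M\backslash G_M(\RR)^+/K_{M,\infty}. \]
\end{definition}

The sign in the definition of $K_M$ is the same at all primes. Thus $K_M$ is a compact open subgroup of $G_M(\Ad_f)$, but in general it is not a product of local groups.

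\begin{lemma}\label{lm:periods}
The variety $S_L$ is isomorphic to $F_g$, and the smooth compactification of $S_N$ is $X_0^+(d)$.
\end{lemma}
\begin{proof}
Let $\mathscr{D}_L$ be one of the two components of the space of oriented negative definite planes in $L\otimes\RR$. Let $\mathscr{D}_N$ be one of the two components of the space of oriented positive definite planes in $N\otimes\RR$. In both cases $\mathscr{D}_M=G_M(\RR)^+/K_{M,\infty}$. Denote by $\widetilde{\mathrm{O}}^+(M)$ the group of isometries of $M$ that preserve $\mathscr{D}_M$ and act trivially on $A_M$.

The rank of $M$ is odd, and $-1$ acts trivially on $\mathscr{D}_M$. Hence $\gamma\mapsto\det(\gamma)\gamma$ is a homomorphism $\widetilde{\mathrm{O}}^+(M)\to\Gamma_M$ compatible with the actions on $\mathscr{D}_M$. It is surjective: for $\gamma\in\Gamma_M$, one of $\gamma$ and $-\gamma$ lies in $\widetilde{\mathrm{O}}^+(M)$, and it maps to $\gamma$. Therefore
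\[ S_M=\widetilde{\mathrm{O}}^+(M)\backslash\mathscr{D}_M. \]

The primitive cohomology lattice of a K3 surface of degree $2d$ is $L(-1)$. So for $M=L$ this quotient is $F_g$, by the Torelli theorem and the surjectivity of the period map. For $M=N$ it is the quotient of the upper half-plane by the Fricke group of level $d$, by \cite[Theorem 7.1]{Dol}.
\end{proof}

\begin{lemma}\label{lm:connected}
For $M=L$ or $M=N$ we have $G_M(\Ad_f)=G_M(\QQ)^+K_M$. Consequently
\[ S_M=G_M(\QQ)\backslash G_M(\Ad)/K_{M,\infty}K_M. \]
\end{lemma}
\begin{proof}
Let $t:\mathbb{G}_m\simeq\SO(U)\to G_M$ be the torus of a hyperbolic summand. The spinor norm of $t(a)$ is the square class of $a$. Moreover $t(\QQ_{>0})\subset G_M(\QQ)^+$ and $t(\widehat{\ZZ}^\times)\subset K_M$.

Take $x\in G_M(\Ad_f)$. Since $\Ad_f^\times=\QQ_{>0}\cdot\widehat{\ZZ}^\times$, there are $q\in\QQ_{>0}$ and $u\in\widehat{\ZZ}^\times$ such that $t(q)\,x\,t(u)$ has trivial spinor norm. This element lifts to the adelic spin group. The real spin group is connected and not compact. By strong approximation, the lift is the product of a rational point and an element of the preimage of $K_M$, and the rational point maps to $G_M(\QQ)^+$. This proves the first claim. The second follows because $G_M(\QQ)$ meets both components of $G_M(\RR)$.
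\end{proof}

\subsection{Cuspidal cohomology}
Let $\mathfrak{g}_M$ be the complexified Lie algebra of $G_M$. By Lemma \ref{lm:connected}, the space of cuspidal harmonic forms of type $(p,q)$ on $S_M$ is
\begin{equation}\label{eq:cusp}
H^{p,q}_{\cusp}(S_M)=\bigoplus_{\Pi} H^{p,q}(\mathfrak{g}_M,K_{M,\infty};\Pi_\infty)\otimes\Pi_f^{K_M}.
\end{equation}
Here $\Pi$ runs, with multiplicity, over the irreducible summands of the cuspidal spectrum of $G_M$.

We will use the following theorem of Borel \cite[\S5]{Bor}. It is stated there for torsion-free groups. The general case follows by taking invariants in a finite Galois cover.

\begin{theorem}[Borel]\label{thm:borel}
The natural map $H^*_{\cusp}(S_M)\to H^*(S_M,\CC)$ is injective. Its image is contained in the image of $H^*_c(S_M,\CC)$.
\end{theorem}

Since $N$ is isotropic, we have $G_N\simeq\PGL_2$. Let $\mathscr{T}$ be the set of cuspidal automorphic representations $\tau$ of $\PGL_2(\Ad)$ such that $\tau_\infty$ is the discrete series of weight two. For $M=N$ and $(p,q)=(1,0)$, formula \eqref{eq:cusp} is the usual decomposition of the space of cusp forms of weight two. Together with Lemma \ref{lm:periods}, it gives
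\begin{equation}\label{eq:genus}
\operatorname{genus}\bigl(X_0^+(d)\bigr)=\sum_{\tau\in\mathscr{T}}\dim\tau_f^{K_N}.
\end{equation}

\section{Lifting modular forms of weight two}\label{sec:lift}

The goal of this Section is to prove Theorem B. We write $G=G_L$, $K=K_L$, $\mathfrak{g}=\mathfrak{g}_L$ and $K_\infty=K_{L,\infty}=\SO(19)\times\SO(2)$, and we fix $\tau\in\mathscr{T}$.

For every prime $p$ there is an isometry $E_8\otimes\ZZ_p\simeq U^{\oplus 4}\otimes\ZZ_p$. We obtain an isometry
\begin{equation}\label{eq:split}
\widehat{L}\simeq\widehat{U}^{\oplus 9}\oplus\widehat{N}.
\end{equation}
Hence $G$ is an inner form of the split group $\SO_{21}$, and it is split at every prime. Its dual group is $\Sp_{20}(\CC)$.

\subsection{The parameter}
Let $\delta$ be the cuspidal representation of $\PGL_2(\Ad)$ generated by the cusp form $\Delta$ of weight $12$ and level one. Write $[b]$ for the irreducible representation of $\SL_2(\CC)$ of dimension $b$, and consider
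\[ \psi=\delta[9]\boxplus\tau[1]. \]
Both $\delta$ and $\tau$ are of symplectic type, both $9$ and $1$ are odd, and $2\cdot 9+2=20$. So $\psi$ is a discrete Arthur parameter for $\SO_{21}$ in the sense of \cite[\S1.4]{Art}. The eigenvalues of its infinitesimal character are $\pm(\frac{11}{2}+j)$ for $-4\leq j\leq 4$, and $\pm\frac12$. These are
\[ \pm\tfrac{19}{2},\ \pm\tfrac{17}{2},\ \dots,\ \pm\tfrac32,\ \pm\tfrac12, \]
so $\psi$ has the infinitesimal character of the trivial representation.

For each place $v$ there is a local packet $\Pi_{\psi_v}$, which is a finite multiset of irreducible unitary representations of $G(\QQ_v)$. Each member $\pi_v$ carries a character $\langle\,\cdot\,,\pi_v\rangle$ of the component group of the centralizer of $\psi_v$ in $\Sp_{20}(\CC)$. At a prime, the packet is Arthur's and the characters are trivial on the center. At the real place, it is the packet of Adams and Johnson \cite{AJ}. The characters are normalized by the Whittaker datum of the split form, which is unique because the group is adjoint.

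The global centralizer of $\psi$ is $C_\psi=\{\pm1\}^2$, with one sign for each summand. It maps to each local centralizer. We need the following case of the multiplicity formula.

\begin{theorem}[{\cite[Theorem 1.5.2]{Art}, \cite[Theorem 4.0.1]{Tai}}]\label{thm:arthur}
Choose $\pi_v\in\Pi_{\psi_v}$ for every place $v$, unramified for almost all $v$. Suppose that $\prod_v\langle\,\cdot\,,\pi_v\rangle$ is equal on $C_\psi$ to Arthur's character $\varepsilon_\psi$. Then $\bigotimes'_v\pi_v$ occurs in the discrete spectrum of $G$. Moreover, the direct sum of these representations over all such choices, and over all $\tau$, embeds in the discrete spectrum.
\end{theorem}

The hypotheses of \cite{Tai} hold here: $G$ is quasi-split at all finite places, $G(\RR)$ has discrete series, and the infinitesimal character of $\psi$ is algebraic and regular.

\begin{lemma}\label{lm:epsilon}
The character $\varepsilon_\psi$ is trivial.
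\end{lemma}
\begin{proof}
By definition (\cite[\S1.5]{Art}), the character $\varepsilon_\psi$ is a product of contributions from those constituents of the adjoint representation $\operatorname{Sym}^2\psi$ whose automorphic factor is symplectic. In such a constituent the factor $[b]$ has even dimension. But the element $-1\in\SL_2(\CC)$ acts trivially on $[9]$ and on $[1]$, hence on $\operatorname{Sym}^2\psi$. So the product is empty.
\end{proof}

\subsection{The real place}
We recall the parametrization of the packet $\Pi_{\psi_\infty}$. For details, see \cite[Appendix A]{CR} and \cite[\S3.2]{Tai}.

For $\eta=(\eta_1,\dots,\eta_{10})\in\{\pm1\}^{10}$, consider the real quadratic space
\[ V_\eta=P_1\oplus\dots\oplus P_{10}\oplus\ell, \]
where $P_i$ is an oriented definite plane of sign $\eta_i$ and $\ell$ is a positive line. Let $e_1,\dots,e_{10}$ be the standard characters of the compact torus $\prod_i\SO(P_i)$. Let $\pi_\eta$ be the discrete series representation of $\SO(V_\eta)$ with Harish-Chandra parameter $\sum_i(\frac{21}{2}-i)e_i$. The $\pi_\eta$ all have the same Langlands parameter. Its centralizer is $\{\pm1\}^{10}$, and we denote its standard generators by $z_1,\dots,z_{10}$. We use two facts.

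\begin{enumerate}[\upshape(1)]
\item The generic member $\pi_{\eta^\circ}$ is the one for which all simple roots are noncompact. The character attached to $\pi_\eta$ is $z_i\mapsto\eta_i\eta_i^\circ$.

\item Let $\mathfrak{q}_\eta$ be the standard $\theta$-stable parabolic subalgebra with Levi subgroup
\[ \mathrm{U}(P_1\oplus\dots\oplus P_9)\times\SO(P_{10}), \]
where each $P_i$ is regarded as a Hermitian line. The members of the Adams--Johnson packets of $\psi_\infty$ are the cohomologically induced modules $A_{\mathfrak{q}_\eta}$. The character attached to $A_{\mathfrak{q}_\eta}$ is the restriction of the character of $\pi_\eta$ to
\[ C_\psi=\langle z_1z_2\cdots z_9,\ z_{10}\rangle. \]
\end{enumerate}

\begin{lemma}\label{lm:real}
The packet $\Pi_{\psi_\infty}$ of $G(\RR)=\SO(19,2)$ contains a discrete series representation $\pi_\infty$ such that $\langle\,\cdot\,,\pi_\infty\rangle$ is trivial and $H^{10,9}(\mathfrak{g},K_\infty;\pi_\infty)\neq0$.
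\end{lemma}
\begin{proof}
The simple roots are $e_i-e_{i+1}$ for $1\leq i\leq 9$, and $e_{10}$. The root $e_i-e_{i+1}$ is noncompact exactly when $\eta_i\neq\eta_{i+1}$. The root $e_{10}$ is noncompact exactly when $\eta_{10}=-1$. Hence $\eta_i^\circ=(-1)^{i+1}$.

Take $\eta=(+1,\dots,+1,-1)$. Then $V_\eta$ has signature $(19,2)$. The Levi subgroup of $\mathfrak{q}_\eta$ is the compact group $\mathrm{U}(9)\times\SO(2)$, so $\pi_\infty:=A_{\mathfrak{q}_\eta}$ is the discrete series representation $\pi_\eta$. Its character is given by
\[ z_1\cdots z_9\longmapsto\prod_{i=1}^{9}(-1)^{i+1}=1,\qquad z_{10}\longmapsto(-1)(-1)=1. \]

It remains to find the Hodge type. The roots of the holomorphic tangent space $\mathfrak{p}^+$ are $e_{10}$ and $e_{10}\pm e_i$ for $1\leq i\leq 9$. The positive ones are $e_{10}$ and the $e_i+e_{10}$, so there are ten of them. The positive roots of $\mathfrak{p}^-$ are the nine roots $e_i-e_{10}$. By \cite[Proposition 6.19]{VZ}, the corresponding discrete series of $G(\RR)^+$ has nonzero cohomology of type $(10,9)$. It is a summand of the restriction of $\pi_\infty$ to $G(\RR)^+$; the other summand has type $(9,10)$.
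\end{proof}

\subsection{The finite places}
Let $J\subset\widehat{U}^{\oplus 9}$ be the standard isotropic direct summand of rank nine in \eqref{eq:split}. For each prime $p$, let $P_p\subset G(\QQ_p)$ be the stabilizer of the corresponding isotropic subspace. Its Levi quotient is
\[ \GL_9(\QQ_p)\times G_N(\QQ_p)=\GL_9(\QQ_p)\times\PGL_2(\QQ_p). \]

The Langlands parameter of $\delta_p$ is $\chi_p\oplus\chi_p^{-1}$ for an unramified character $\chi_p$ of $\QQ_p^\times$. By the Ramanujan conjecture for holomorphic modular forms, proved by Deligne, $\chi_p$ is unitary and $\tau_p$ is tempered. We define
\[ I_p=\operatorname{Ind}_{P_p}^{G(\QQ_p)}\bigl((\chi_p\circ\det)\otimes\tau_p\bigr),\qquad I(\tau)={\bigotimes_p}' I_p, \]
using normalized induction. Each $I_p$ is unitary and of finite length, hence semisimple.

\begin{lemma}\label{lm:finite}
The packet $\Pi_{\psi_p}$ consists of the irreducible summands of $I_p$, and all its members have trivial character.
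\end{lemma}
\begin{proof}
Let $\phi_p$ be the Langlands parameter of $\tau_p$, so that
\[ \psi_p=\bigl(\chi_p[9]\oplus\chi_p^{-1}[9]\bigr)\oplus\phi_p[1]. \]
The two summands have different types for Arthur's $\SL_2$. Hence the centralizer of $\psi_p$ is a product $C_1\times C_2\subset\Sp_{18}(\CC)\times\SL_2(\CC)$.

If $\chi_p^2\neq1$, then $C_1=\CC^\times$. If $\chi_p^2=1$, then $\chi_p[9]$ is orthogonal, its multiplicity space is symplectic, and $C_1=\SL_2(\CC)$. In both cases $C_1$ is connected. The group $C_2$ is $\{\pm1\}$, $\CC^\times$ or $\SL_2(\CC)$. So the quotient of $C_1\times C_2$ by the center of $\Sp_{20}(\CC)$ is connected, and all the characters $\langle\,\cdot\,,\pi_p\rangle$ are trivial.

It follows that the stable character attached to $\psi_p$ is the sum, without signs, of the characters of the members of $\Pi_{\psi_p}$. Now $\psi_p$ factors through the Levi subgroup $\GL_9(\CC)\times\SL_2(\CC)$. The corresponding packet of $\GL_9(\QQ_p)\times\PGL_2(\QQ_p)$ has the single member $(\chi_p\circ\det)\otimes\tau_p$. Stable characters are compatible with parabolic induction (\cite[\S2.2 and \S2.4]{Art}), so the stable character of $\psi_p$ is the character of $I_p$. The claim follows from the linear independence of characters.
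\end{proof}

\begin{lemma}\label{lm:fixed}
We have $\dim I(\tau)^{K}\geq\dim\tau_f^{K_N}$.
\end{lemma}
\begin{proof}
Let $P\subset G(\Ad_f)$ be the restricted product of the groups $P_p$. The representation $I(\tau)$ consists of the smooth functions $f$ on $G(\Ad_f)$, with values in the space of $\tau_f$, such that
\[ f(bx)=\sigma(b)f(x)\qquad\text{for all } b\in P. \]
Here $\sigma(b)=\nu(b_1)\tau_f(b_2)$, where $(b_1,b_2)$ is the image of $b$ in $\GL_9(\Ad_f)\times G_N(\Ad_f)$. The character $\nu$ is the product of the $\chi_p\circ\det$ and the square root of the modulus character. It is trivial on $\GL_9(\widehat{\ZZ})$.

Suppose that $b\in P\cap K$. Then $b$ preserves $J$, so $b_1\in\GL_9(\widehat{\ZZ})$. It also preserves the two modules
\[ (J^\perp\cap\widehat{L})/J=\widehat{N},\qquad (J^\perp\cap\widehat{L}^\vee)/J=\widehat{N}^\vee. \]
Hence $b_2\in\SO(\widehat{N})$, and its action on $A_N$ is the action of $b$ on $A_L$, which is $\pm1$. Thus $b_2\in K_N$. We conclude that $\sigma(P\cap K)$ fixes every vector $v\in\tau_f^{K_N}$.

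For such a vector we can therefore define a function $f_v$ by
\[ f_v(bk)=\sigma(b)v\quad\text{for } b\in P,\ k\in K,\qquad f_v=0\ \text{ outside } PK. \]
It is right invariant under the open subgroup $K$, so it belongs to $I(\tau)^K$. The linear map $v\mapsto f_v$ is injective, because $f_v(1)=v$.
\end{proof}

\subsection{End of the proof}

\begin{proposition}\label{prop:lift}
The representation $\bigoplus_{\tau\in\mathscr{T}}\pi_\infty\otimes I(\tau)$ embeds in the cuspidal spectrum of $G$.
\end{proposition}
\begin{proof}
By Lemmas \ref{lm:real} and \ref{lm:finite}, the representation $\pi_\infty\otimes I(\tau)$ is a direct sum of members of the global packet of $\psi$ whose local characters are all trivial. By Lemma \ref{lm:epsilon} they satisfy the condition of Theorem \ref{thm:arthur}. So the sum embeds in the discrete spectrum.

A discrete automorphic representation whose real component is tempered is cuspidal, by a theorem of Wallach \cite{Wal}. This applies because $\pi_\infty$ is a discrete series representation.
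\end{proof}

\begin{proof}[Proof of Theorem B]
We have
\[ \dim H^{10,9}_{\cusp}(F_g)\ \geq\ \sum_{\tau\in\mathscr{T}}\dim I(\tau)^K\ \geq\ \sum_{\tau\in\mathscr{T}}\dim\tau_f^{K_N}\ =\ \operatorname{genus}\bigl(X_0^+(d)\bigr). \]
The first inequality follows from \eqref{eq:cusp}, Lemma \ref{lm:real} and Proposition \ref{prop:lift}. The second is Lemma \ref{lm:fixed}, and the equality is \eqref{eq:genus}.
\end{proof}

\begin{remark}
Let $f$ be the newform of weight two and level $11$. It has Fricke eigenvalue $-1$, so it gives no class on $F_{12}$ through Lemma \ref{lm:fixed}. At level $22$, the Fricke involution exchanges the lines spanned by $f(z)$ and $f(2z)$, so it has an invariant vector. This vector produces the odd cohomology of $F_{23}$.
\end{remark}

\section{Chow rings of moduli of K3 surfaces}\label{sec:chow}

In this Section we prove Theorem A. We first show that odd cohomology forces the Chow groups to be large (Proposition \ref{prop:diagonal}). We then list the genera in which such cohomology is available (Proposition \ref{prop:genera}).

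\subsection{Decomposition of the diagonal}
The next result is a variant of those in \cite{BS,Jan,Lat,Tot}. We include a proof, because we need it for an open variety with quotient singularities.

\begin{proposition}\label{prop:diagonal}
Let $Y'$ be a smooth irreducible quasi-projective variety of dimension $n$, with an action of a finite group $H$, and set $Y=Y'/H$. Suppose that $\CH_i(Y)$ has countable dimension for all $i\leq m$. Then the map $H^k_c(Y,\QQ)\to H^k(Y,\QQ)$ is zero for every odd $k\leq 2m+1$.
\end{proposition}
\begin{proof}
Choose a smooth projective $H$-equivariant compactification $X$ of $Y'$, with boundary $D$. The rational Chow groups and cohomology groups of $Y$ are the $H$-invariants in those of $Y'$.

Let $k_0\subset\CC$ be a countable algebraically closed field over which $X$, $D$ and the action are defined. We can assume that generators of $\CH_i(Y')^H$, for all $i\leq m$, are also defined over $k_0$. Every finitely generated extension $E$ of $k_0$ embeds in $\CC$ over $k_0$. Consider the maps
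\[ \CH_i(Y'_{k_0})^H\longrightarrow\CH_i(Y'_E)^H\longrightarrow\CH_i(Y'_{\CC})^H. \]
The second map is injective, as is any extension of the base field on rational Chow groups. For $i\leq m$ the composition is surjective. Therefore
\begin{equation}\label{eq:constant}
\CH_i(Y'_{k_0})^H\longrightarrow\CH_i(Y'_E)^H\quad\text{is surjective for } i\leq m.
\end{equation}

We now work over $k_0$. Let $Z\in\CH_n(X\times X)$ be the average of the graphs of the elements of $H$. We claim that for $0\leq j\leq m+1$ there is a decomposition
\begin{equation}\label{eq:decomposition}
Z=Z'_j+Z''_j+Z_j
\end{equation}
with the following properties:
\begin{enumerate}[\upshape(1)]
\item $Z'_j$ is a linear combination of products of subvarieties of $X$;
\item $Z''_j$ is supported on $X\times D$;
\item $Z_j$ is a cycle invariant under the action of $H$ on the second factor, and it is supported on $T_j\times X$ for a closed subset $T_j$ with $\dim T_j\leq n-j$.
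\end{enumerate}

For $j=0$ we take $Z_0=Z$. Suppose that \eqref{eq:decomposition} holds for some $j\leq m$, and let $T$ be a component of $T_j$ of dimension $n-j$. Over the generic point of $T$, the cycle $Z_j$ defines an element of $\CH_j(Y'_{k_0(T)})^H$. By \eqref{eq:constant}, this element comes from an invariant $j$-cycle on $Y'$. Let $B_T$ be the closure of that cycle in $X$.

The group $\CH_j(Y'_{k_0(T)})$ is the direct limit of the groups $\CH_n(T^\circ\times Y')$, where $T^\circ$ runs over the dense open subsets of $T$. So there is a closed subset $T_{j+1}\subset T_j$, of dimension at most $n-j-1$, such that
\[ Z_j-\sum_T T\times B_T \]
is rationally equivalent to zero on $(T_j\smallsetminus T_{j+1})\times Y'$. By the localization sequence, this difference is equivalent to the sum of a cycle on $T_{j+1}\times X$ and a cycle on $T_j\times D$. After averaging under $H$, we obtain \eqref{eq:decomposition} for $j+1$. This proves the claim.

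We return to $\CC$. Let $k\leq 2m+1$ be odd, and let $\alpha\in H^k(X,\QQ)$ be the image of an element of $H^k_c(Y',\QQ)^H$. Then $\alpha$ is invariant and restricts to zero on $D$. We let a correspondence $W$ act by $W^*\alpha=\mathrm{pr}_{1*}([W]\cup\mathrm{pr}_2^*\alpha)$, so that $Z^*\alpha=\alpha$.

Each term of \eqref{eq:decomposition}, for $j=m+1$, sends $\alpha$ to zero. For $Z'_{m+1}$ this is because $k$ is odd. For $Z''_{m+1}$ it is because $\alpha$ vanishes on $D$. Finally, the Poincar\'e dual of $Z_{m+1}^*\alpha$ comes from $H_{2n-k}(T_{m+1},\QQ)$, and this group is zero because
\[ 2n-k>2(n-m-1)\geq 2\dim T_{m+1}. \]
Hence $\alpha=0$, and so its restriction to $Y'$ is zero.
\end{proof}

\subsection{The genera with odd cohomology}

\begin{lemma}\label{lm:ogg}
The curve $X_0^+(d)$ has positive genus unless $d\leq 21$ or
\[ d\in\{23,24,25,26,27,29,31,32,35,36,39,41,47,49,50,59,71\}. \]
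\end{lemma}
\begin{proof}
The curve $X_0(d)$ has genus at most one exactly when $d\leq 21$ or $d\in\{24,25,27,32,36,49\}$. If it has genus at least two and $X_0^+(d)$ is rational, then $X_0(d)$ is hyperelliptic and its hyperelliptic involution is the Fricke involution. By Ogg's classification \cite{Ogg}, this happens exactly for
\[ d\in\{23,26,29,31,35,39,41,47,50,59,71\}. \qedhere \]
\end{proof}

Three of these exceptions can be treated with canonical forms. We use the following result, which is proved by taking a quasi-pullback of Borcherds' form of weight $12$.

\begin{theorem}[{\cite[Theorem 6.2]{GHS}}]\label{thm:ghs}
Let $l\in E_8$ be a primitive vector with $l^2=2d$, orthogonal to exactly $R>0$ roots. Then there is a nonzero cusp form for $\widetilde{\mathrm{O}}^+(L)$ of weight $12+R/2$ and character $\det$.
\end{theorem}

\begin{proposition}\label{prop:genera}
If $g\geq 23$ and $g\notin\mathscr{E}$, then $H^{19}_{\cusp}(F_g)\neq0$.
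\end{proposition}
\begin{proof}
By Theorem B and Lemma \ref{lm:ogg}, only the cases $d=49,59,71$ remain. Let $\omega_1,\dots,\omega_8$ be the fundamental weights of $E_8$, in Bourbaki's numbering. They form a basis of $E_8$, whose Gram matrix is the inverse of the Cartan matrix. Consider the following primitive vectors.
\[
\begin{array}{c|c|c|c}
d & l & l^2 & \text{simple roots orthogonal to } l\\ \hline
49 & \omega_2+\omega_3+\omega_7+\omega_8 & 98 & \{\alpha_4,\alpha_5,\alpha_6\}\cup\{\alpha_1\}\\
59 & \omega_1+\omega_5+\omega_6+\omega_8 & 118 & \{\alpha_2,\alpha_3,\alpha_4\}\cup\{\alpha_7\}\\
71 & \omega_1+2\omega_2+\omega_6+\omega_8 & 142 & \{\alpha_3,\alpha_4,\alpha_5\}\cup\{\alpha_7\}
\end{array}
\]
Each vector is dominant, so the roots orthogonal to it form the root system generated by the simple roots in the last column. In each case this system has type $A_3+A_1$, with $14$ roots.

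Theorem \ref{thm:ghs} then gives a nonzero cusp form of weight $19$ and character $\det$. This is the same as a nonzero element of $H^{19,0}_{\cusp}(F_g)$.
\end{proof}

\subsection{Main result and an application}

\begin{proof}[Proof of Theorem A]
Let $\Gamma'\subset\Gamma_L$ be a neat normal subgroup of finite index. Then $Y'=\Gamma'\backslash\mathscr{D}_L$ is smooth and quasi-projective, and $F_g$ is its quotient by the finite group $\Gamma_L/\Gamma'$.

By Proposition \ref{prop:genera} and Theorem \ref{thm:borel}, the map $H^{19}_c(F_g,\QQ)\to H^{19}(F_g,\QQ)$ is not zero. Proposition \ref{prop:diagonal} with $m=9$ shows that $\CH_i(F_g)=\CH^{19-i}(F_g)$ has uncountable dimension for some $i\leq 9$. This is the first statement.

The tautological ring is spanned by countably many classes, so it is a proper subring. The cohomology of $F_g$ has finite dimension, so the cycle class map has a nonzero kernel.
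\end{proof}

We end with the consequence for explicit projective models announced in the Introduction.

\begin{corollary}\label{cor:strata}
Let $g\geq 23$ and $g\notin\mathscr{E}$. In every finite stratification of $F_g$ by locally closed subvarieties, some stratum has a Chow group of uncountable dimension. In particular, the strata cannot all be coarse spaces of separated Deligne--Mumford stacks of the form $[W/H]$, where $H$ is a linear algebraic group and $W$ is an invariant open subset of a representation of $H$.
\end{corollary}
\begin{proof}
The first statement follows from Theorem A and the localization sequence. For the second, the rational Chow groups of the coarse space of $[W/H]$ are those of the stack (\cite{EG}). These form a quotient of $\CH^*(BH)$, which has countable dimension.
\end{proof}

\end{document}
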